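\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title[The Lusternik-Schnirelmann theorem for orbifolds]{The Lusternik-Schnirelmann theorem for orbifolds without flows}
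\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Colman's theorem that the LS-category of a compact orbifold bounds from below the number of critical points of any smooth function on it. We lower the function by automorphisms of the orbifold, each given by an explicit formula in a single chart. No flow is needed, and the only deformation involved is the radial contraction of a ball. The argument also covers the orbifold by one linear chart for each critical point.
\end{abstract}

\maketitle

\section{Introduction}

Lusternik and Schnirelmann \cite{LS} showed that a smooth function on a closed manifold $M$ cannot have fewer critical points than the number of sets, contractible in $M$, that it takes to cover $M$. This number is the LS-category of $M$. The monograph \cite{CLOT} gives an account of the theory.

The invariant has been carried over to group actions \cite{Mar} and, by Colman \cite{Co}, to Lie groupoids and orbifolds; see \cite{ACN,ACGO,AC} for later developments. Colman proves that a smooth function on a compact orbifold $\X$ has at least $\cat\X$ critical points. Her argument follows the scheme of Clapp and Puppe \cite{CP}. It rests on four properties of a relative category and three deformation conditions. The deformations come from integrating the gradient along multiple $\G$-paths, and are composed in a bicategory of fractions. One might instead use the flows on orbifolds and groupoids developed in \cite{He,OV}, or write $\X$ as a global quotient by Pardon's theorem \cite{Pa} and appeal to the equivariant theory. All these routes integrate a vector field and then deform sets along its flow.

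We avoid both steps by two observations. First, automorphisms of an orbifold preserve the category of its closed subsets. So it suffices to lower the function by automorphisms, and no homotopy has to accompany them. Second, the negative gradient $v$ at the centre of a linear chart is fixed by the isotropy group. If $v\ne0$ and $\beta$ is a suitable radial bump function, the formula
$$z\longmapsto z+\beta(z)\,v$$
therefore defines an automorphism which lowers the function near the centre. Compactness does the rest. We obtain
$$\cat\X\ \le\ \sum_{c\in\R}\cat(K_c,\X)\ \le\ \#\Crit f,$$
where $K_c$ is the set of critical points of $f$ at the level $c$. These are the theorem of \cite{Co} and the level by level estimate given there for compact orbifolds. The orbifold need not be effective, and the critical set may be infinite. From \cite{Co} we take only definitions, and we prove that $\cat\X$ does not depend on the presentation. The weighted variant of the category defined in \cite{Co} does not enter the theorem and is not considered here.

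Several of our ingredients have antecedents. The passage through the sublevel sets goes back to \cite{LS}. Rudyak and Schlenk \cite{RS} replaced the flow by the iterates of a self-map of a topological space, and noted that homeomorphisms give finer estimates; this is the closest earlier argument. Building a descent by composing local ones is a device of nonsmooth critical point theory \cite{CDM}. For manifolds, coverings by one ball or one contractible set for each critical point are studied in \cite{Ta,RS,We}. Our contribution is to combine these ideas so that the groupoid is handled only in one chart at a time, and its homotopy theory is hardly needed.

In section 2 we recall the standard facts about orbifolds that we use. Section 3 unwinds the definition of the category and checks that it is well defined. Section 4 contains the proof of the theorem.

\section{Recollections on orbifolds and equivalences}

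\subsection{Orbifolds as groupoids}
Manifolds are Hausdorff and second countable. A Lie groupoid $\G$ has objects $G_0$, arrows $G_1$, source and target $s,t$ and orbit space $|\G|$. The quotient map $G_0\to|\G|$ is open. A \emph{morphism} is a smooth functor. A morphism $\e\colon\cL\to\G$ is an \emph{essential equivalence} if
\begin{itemize}
\item[(i)] the map $G_1\times_{G_0}L_0\to G_0$, sending $(g,z)$ with $s(g)=\e(z)$ to $t(g)$, is a surjective submersion, and
\item[(ii)] $L_1$ is the pullback of $(s,t)\colon G_1\to G_0\times G_0$ along $\e\times\e$.
\end{itemize}

An \emph{orbifold groupoid} is a proper Lie groupoid with discrete isotropy groups. An \emph{orbifold} $\X$ is a Hausdorff space $X$ with an equivalence class of \emph{presentations} $(\G,\pi)$. Here $\G$ is an orbifold groupoid, and $\pi\colon G_0\to X$ induces a homeomorphism $|\G|\to X$. The equivalence relation is generated by the essential equivalences that commute with the maps to $X$. For $V\subset X$ open, $\G|_V$ is the full subgroupoid over $\pi^{-1}(V)$.

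We use the following textbook facts; see \cite[Chapter 5]{MM} and \cite{MP,Mo}.
\begin{enumerate}
\item[F1] Essential equivalences are closed under composition, induce homeomorphisms of orbit spaces, and restrict to essential equivalences over open subsets of the orbit space. Let $\rho\colon M\to G_0$ be a local diffeomorphism whose image meets every orbit. The \emph{pullback} of $\G$ to $M$, whose arrows $m\to m'$ are the arrows $\rho(m)\to\rho(m')$ of $\G$, is a Lie groupoid, and its projection to $\G$ is an essential equivalence.
\item[F2] Any two presentations of $\X$ are joined by essential equivalences $\G\gets\cJ\to\G'$ over $X$ that are surjective submersions on objects.
\item[F3] There is an \'etale presentation $(\G,\pi)$ of $\X$. In it, every $x\in X$ is the image of the centre of a \emph{chart}. This is an open set $D\subset G_0$, identified with a ball about $0$ in $\R^d$, over which the full subgroupoid of $\G$ is a translation groupoid $\Gamma\ltimes D$. The finite group $\Gamma$ is the isotropy group of $x$, and it acts orthogonally, though perhaps not effectively.
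\end{enumerate}

\subsection{Functions and automorphisms}
An orbifold map $\X\to\R$ is given by a morphism from some presentation $\G$ to the unit groupoid $\R$. This amounts to a function $f\colon X\to\R$ with $f\pi$ smooth. A point $\pi(z)$ is \emph{critical} if $d(f\pi)_z=0$. Composition with a surjective submersion preserves and reflects both smoothness and the vanishing of a differential. Applied to $s$ and $t$, this shows that the choice of $z$ in its orbit is irrelevant. Applied to the morphisms in F2, it shows that the presentation is irrelevant too. The critical points form a closed set $\Crit f\subset X$.

\begin{definition}
A homeomorphism $h$ of $X$ is an \emph{automorphism} of $\X$ if $(\G,h\pi)$ is a presentation of $\X$ whenever $(\G,\pi)$ is.
\end{definition}

Composing with a homeomorphism of $X$ preserves the equivalence of presentations. Hence it is enough to check the condition on one presentation, and the automorphisms form a group. In particular, an isomorphism of Lie groupoids from a presentation onto itself induces an automorphism of $\X$.

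\section{Lusternik-Schnirelmann category}

\subsection{Categorical sets}
We recall the definitions of \cite{Co}. For a subdivision $S=\{0=r_0\le\cdots\le r_n=1\}$, the groupoid $\I_S$ has objects $\bigsqcup_i[r_{i-1},r_i]$, with exactly one arrow between any two copies of the same point of $[0,1]$. A \emph{homotopy} is a morphism $H\colon\cL\times\I_S\to\G$, and we write $H_{\mathbf 0}\simeq H_{\mathbf 1}$ for its two ends. Homotopies can be reversed, concatenated and composed with morphisms, and $S$ can be refined at will. An \emph{essential homotopy equivalence} is a morphism homotopic to a composite $\delta k$, where $k$ has a homotopy inverse and $\delta$ is an essential equivalence.

\begin{definition}\label{def}
Let $(\G,\pi)$ be a presentation of $\X$. An open set $V\subset X$, with inclusion $\iota\colon\G|_V\to\G$, is \emph{$\G$-categorical} if there are
\begin{itemize}
\item an essential equivalence $\e\colon\cM\to\G|_V$ and a morphism $\kappa\colon\cM\to\G$ with image over a single orbit, and
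\item essential homotopy equivalences $u\colon\cL\to\G|_V$ and $w\colon\cL\to\cM$,
\end{itemize}
such that $u\simeq\e w$ and $\iota u\simeq\kappa w$. For $A\subset X$, let $\cat(A,\G)$ be the least number of $\G$-categorical sets that cover $A$, and put $\cat\G=\cat(X,\G)$.
\end{definition}

Call a homotopy $H\colon\cL\times\I_S\to\G$ a \emph{contraction} of $V$ in $\G$ if $H_{\mathbf 0}$ is an essential equivalence $\cL\to\G|_V$ and the image of $H_{\mathbf 1}$ lies over a single orbit.

\begin{lemma}\label{contr}
An open set is $\G$-categorical if and only if it has a contraction in $\G$.
\end{lemma}

\begin{proof}
Given a contraction, take $\cM=\cL$, $w=\id$, $u=\e=H_{\mathbf 0}$ and $\kappa=H_{\mathbf 1}$. Conversely, in Definition \ref{def} write $u\simeq\delta k$ as above and let $k'$ be a homotopy inverse of $k$. Then $\iota\delta\simeq\iota\delta kk'\simeq\iota uk'\simeq\kappa wk'$, and this homotopy is a contraction.
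\end{proof}

\begin{example}\label{chart}
If $D$ is a chart in an \'etale presentation $\G$, then $\pi(D)$ is $\G$-categorical. A contraction, with $\cL=\Gamma\ltimes D$ and $S=\{0,1\}$, is given by
$$H\big((\gamma,z),r\big)=\big(\gamma,(1-r)z\big).$$
\end{example}

\subsection{Independence of the presentation}
The next lemma is the usual lifting of homotopies by subdivision.

\begin{lemma}\label{lift}
Let $p\colon\cJ\to\G$ be an essential equivalence of presentations over $X$ that is a surjective submersion on objects. A compact set $A\subset X$ lies in a $\G$-categorical set if and only if it lies in a $\cJ$-categorical set.
\end{lemma}

\begin{proof}
If $H$ is a contraction in $\cJ$, then $pH$ is a contraction in $\G$.

Conversely, let $H\colon\cL\times\I_S\to\G$ be a contraction of $V\supset A$. The map $L_0\to V$ is open and onto, so some relatively compact open set $O\subset L_0$ has image containing $A$. The domains of the smooth local sections of $p$ cover $G_0$. By the Lebesgue number lemma on $\overline O\times(\I_S)_0$, we can write $O$ as a finite union of open sets $O_j$, and refine $S$, so that $H$ sends each block $O_j\times[r_{i-1},r_i]$ into one such domain. Replace $V$ by the image of $O$, and $\cL$ by its pullback to $\bigsqcup_jO_j$. By F1 we still have a contraction $H$ of an open set $V\supset A$.

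The objects of $\cL\times\I_S$ now form the disjoint union of the blocks, so the sections lift $H$ to $J_0$ on objects. By (ii) for $p$, this lift extends uniquely to a morphism $\widetilde H\colon\cL\times\I_S\to\cJ$ with $p\widetilde H=H$. The image of $\widetilde H_{\mathbf 1}$ lies over a single orbit, because $p$ is injective on orbits. The morphism $\widetilde H_{\mathbf 0}\colon\cL\to\cJ|_V$ satisfies (ii), because $p$ and $H_{\mathbf 0}$ do. It satisfies (i), because over $V$ the map $J_1\times_{J_0}L_0\to J_0$ is the base change along $p$ of the surjective submersion $G_1\times_{G_0}L_0\to G_0$. Thus $\widetilde H$ is a contraction.
\end{proof}

\begin{prop}\label{inv}
Let $\X$ be compact and $A\subset X$ closed. The number $\cat(A,\G)$ is the same for all presentations $\G$; denote it by $\cat(A,\X)$. We have $\cat(h(A),\X)=\cat(A,\X)$ for every automorphism $h$.
\end{prop}

\begin{proof}
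By F2 it suffices to compare $\G$ and $\cJ$ as in Lemma \ref{lift}. Suppose that $A$ is covered by sets $V_1,\dots,V_n$, categorical for one of the two. Since $X$ is normal, $A$ is a union of compact sets $A_i\subset V_i$, and each $A_i$ lies in a set that is categorical for the other. This proves the first claim. For the second, $V$ is categorical for $(\G,\pi)$ exactly when $h(V)$ is categorical for $(\G,h\pi)$, since they have the same preimage in $G_0$.
\end{proof}

The \emph{LS-category} of the compact orbifold $\X$ is $\cat\X=\cat(X,\X)$.

\section{Critical points}

From now on $\X$ is compact and $f\colon\X\to\R$ is an orbifold map. We put $X^a=\{f\le a\}$ and $K_c=\Crit f\cap f^{-1}(c)$.

\subsection{Lowering the function}

\begin{lemma}\label{push}
If $x\in X$ is not critical, there is an automorphism $h$ that moves $x$ and satisfies $f(h(y))<f(y)$ at every point $y$ that it moves.
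\end{lemma}

\begin{proof}
Take a chart $\Gamma\ltimes D$ centred at $x$ in an \'etale presentation $\G$, and let $F=f\pi|_D$. The vector $v=-\nabla F(0)$ is not zero. It is fixed by $\Gamma$, since $F$ is invariant and $\Gamma$ acts orthogonally. Shrink $D$ so that $dF_z(v)<0$ for all $z\in D$. Choose a smooth radial function $\beta\ge0$ on $\R^d$ with $\beta(0)>0$ and compact support $C\subset D$, scaled so that $|d\beta_z(v)|<1$ for all $z$. Put
$$\theta(z)=z+\beta(z)\,v.$$
This map is $\Gamma$-equivariant and has Jacobian $1+d\beta_z(v)>0$. On each line parallel to $v$ it is an increasing bijection. So it is a diffeomorphism of $\R^d$, equal to the identity off $C$, and it preserves $C$ and $D$. As $D$ is convex, $F(\theta(z))<F(z)$ whenever $\beta(z)>0$.

Let $W\subset G_0$ be the preimage of the open set $X\setminus\pi(C)$, and let $\cJ$ be the pullback of $\G$ to $D\sqcup W$. By F1 it is a presentation of $\X$. An arrow of $\cJ$ with one end in $C$ has both ends in $C$. Hence $\cJ$ is the union of two open subgroupoids, namely $\Gamma\ltimes D$ and the full subgroupoid over $(D\setminus C)\sqcup W$, and any two composable arrows lie together in one of them. Define a map on the first by $(\gamma,z)\mapsto(\gamma,\theta(z))$, and let it be the identity on the second. The definitions agree on the overlap. They give a morphism $\cJ\to\cJ$, whose inverse is obtained in the same way from $\theta^{-1}$.

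The induced automorphism $h$ of $\X$ lowers $f$ at the points $\pi(z)$ with $\beta(z)>0$, among them $x$, and fixes all other points.
\end{proof}

\begin{lemma}\label{lower}
If $A\subset X$ is compact and contains no critical point, there is an automorphism $h$ with $fh\le f$ on $X$ and $fh<f$ on $A$.
\end{lemma}

\begin{proof}
The points moved by a homeomorphism of $X$ form an open set. So there are automorphisms $h_1,\dots,h_m$ as in Lemma \ref{push} such that each point of $A$ is moved by at least one of them. Let $h=h_m\cdots h_1$. No factor raises $f$, and at $y\in A$ the first factor that moves $y$ lowers it.
\end{proof}

\subsection{The Lusternik-Schnirelmann theorem}

\begin{prop}\label{cover}
For each $c\in\R$ let $U_c\subset X$ be an open set containing $K_c$. There are numbers $c_1<\cdots<c_m$ and automorphisms $h_1,\dots,h_m$ such that
$$X=h_1(U_{c_1})\cup\cdots\cup h_m(U_{c_m}).$$
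\end{prop}

\begin{proof}
Call $a\in\R$ \emph{good} if $X^a$ is contained in a union of this form with $c_1<\cdots<c_m\le a$. Every $a<\min f$ is good, with $m=0$. If $a$ is good, then $f>a$ on the compact complement of the union, so all numbers slightly larger than $a$ are good. Consequently, if some number is not good, there is a least such number $c$.

Apply Lemma \ref{lower} to $A=f^{-1}(c)\setminus U_c$. Then $fh<c$ on the compact set $X^c\setminus U_c$, so $h$ maps this set into $X^a$ for some $a<c$. Since $a$ is good, we get
$$X^c\subset h^{-1}h_1(U_{c_1})\cup\cdots\cup h^{-1}h_m(U_{c_m})\cup U_c$$
with $c_1<\cdots<c_m\le a<c$. Thus $c$ is good, a contradiction. So every number is good, in particular $\max f$.
\end{proof}

\begin{theorem}\label{main}
For every compact orbifold $\X$ and every orbifold map $f\colon\X\to\R$,
$$\cat\X\ \le\ \sum_{c\in\R}\cat(K_c,\X)\ \le\ \#\Crit f.$$
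\end{theorem}

\begin{proof}
By Proposition \ref{inv} we may compute in an \'etale presentation. There every point has a categorical neighbourhood, by F3 and Example \ref{chart}. Hence $n_c=\cat(K_c,\X)$ is finite and at most $\#K_c$, which gives the second inequality.

Cover $K_c$ by $n_c$ categorical sets. By normality there is an open set $U_c\supset K_c$ whose closure lies in their union, so $\cat(\overline U_c,\X)\le n_c$. Propositions \ref{cover} and \ref{inv} now give
$$\cat\X\le\sum_{i=1}^m\cat\big(h_i(\overline U_{c_i}),\X\big)=\sum_{i=1}^m\cat(\overline U_{c_i},\X)\le\sum_{c\in\R}n_c.\qedhere$$
\end{proof}

Proposition \ref{cover} also keeps track of the isotropy groups.

\begin{corollary}\label{atlas}
If $f$ has finitely many critical points, with isotropy groups $\Gamma_1,\dots,\Gamma_n$, then $X$ is covered by $n$ open sets, the $i$-th of which is presented by $\Gamma_i\ltimes D_i$ for an orthogonal action on a ball $D_i$.
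\end{corollary}

\begin{proof}
In an \'etale presentation $(\G,\pi)$, choose a chart $D_i$ centred at the $i$-th critical point. Let $U_c$ be the union of the sets $\pi(D_i)$ belonging to the points of $K_c$. By Proposition \ref{cover}, $X$ is covered by sets $g_i\pi(D_i)$, $1\le i\le n$, where each $g_i$ is an automorphism. Finally, $D_i$ is a chart of the presentation $(\G,g_i\pi)$.
\end{proof}

\begin{example}
Let $\lambda\in S^1$ act on $S^3\subset\mathbb C^2$ by $(z_1,z_2)\mapsto(\lambda^3z_1,\lambda z_2)$. The groupoid $S^1\ltimes S^3$ presents the teardrop orbifold. The function $|z_2|^2$ has two critical orbits, with isotropy $\Z_3$ and trivial isotropy. Corollary \ref{atlas} recovers the usual atlas, made of a cone and a disk.
\end{example}

\begin{remark}
Derivatives of $f$ enter only through the closedness of $\Crit f$ and the choice of $v$ and $D$ in Lemma \ref{push}. The results therefore hold, with the same proofs, when $f$ is merely of class $C^1$.
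\end{remark}

\end{document}
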